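\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Rto}{\Rightarrow}
\newcommand{\Pv}{\blacksquare}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\QGL}{\mathsf{QGL}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rt}{\varnothing}

\title{Solovay's Completeness Theorems\\ for Predicate Modal Logic in Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\sloppy

\begin{abstract}
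For Peano arithmetic, the always provable predicate modal formulas are not those valid in the Kripke frames for $\GL$. We show that in set theory both of Solovay's theorems hold for the full predicate language. Let $n\geqslant 2$, and read $\Box$ as provability from $\ZFC$ and true $\Sigma_n$-statements with the $\omega$-rule. The resulting provability logic is exactly the logic of transitive conversely well-founded Kripke frames, with expanding domains if quantifiers range over sets and with constant domains if they range over natural numbers. For ordinary finitary provability, Kripke frames are replaced by an explicit class of scattered spaces. We axiomatize these logics by means of non-well-founded proofs, describe the always true formulas, and show that all the logics are $\Pi^1_2$-complete.
\end{abstract}

\section{Introduction}
\label{s1}

Three sets of propositional modal formulas coincide: the theorems of the G\"odel--L\"ob logic $\GL$, the formulas valid in all transitive conversely well-founded Kripke frames, and the formulas provable in Peano arithmetic $\PA$ under every provability interpretation. The last identification is the first completeness theorem of R.~Solovay \cite{solovay}. His second theorem reduces the formulas that are true under every interpretation to the same set.

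In the predicate language, the three sets come apart. F.~Montagna \cite{montagna} showed that the calculus $\QGL$ is incomplete for both semantics and that some always provable formulas fail in Kripke frames. T.~Kurahashi \cite{kurahashi} showed that some Kripke valid formulas are not always provable. The always provable formulas form a $\Pi^0_2$-complete set by the theorem of V.~Vardanyan \cite{vardanyan}, which extends to a wide class of theories \cite{visser}. The always true formulas form a non-arithmetical set \cite{artemov}, and Kripke validity is $\Pi^1_1$-hard \cite{rybakov}.

There are partial positive results. S.~Artemov and G.~Japaridze \cite{AJ} embedded finite predicate Kripke models into arithmetic (see also \cite{KK}), and arithmetical completeness holds for a strictly positive fragment \cite{BJ}. M.~Mojtahedi, F.~Pakhomov and G.~Sold\`a \cite{MPS} interpreted infinitary propositional modal logic by provability over admissible sets and obtained lower and upper bounds for the resulting logics. Recently, P.~Razumnyi and D.~Shamkanov \cite{RS} proved that $\QGL_\infty$, the extension of $\QGL$ by non-well-founded derivations, is complete for scattered spaces with constant domains. They asked about its provability semantics and pointed to theories with true existential axioms, such as $\ACA$ with all true $\Sigma^1_1$-sentences.

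Here we determine the predicate provability logics of set theories of this kind. Let $T$ be a true primitive recursive extension of $\ZFC$, let $n\geqslant 2$, and add to $T$ all true $\Sigma_n$-statements. This is the set-theoretic counterpart of the strong provability predicates of arithmetic \cite{boolos}. Proofs may be finite or may use the $\omega$-rule, and the quantifiers of the modal language may range over natural numbers or over all sets. Our main result, Theorem~\ref{main}, states that the provability logic is exactly the logic of the following class of frames.
\begin{center}
\begin{tabular}{l|l|l}
 & quantifiers over numbers & quantifiers over sets\\ \hline
$\omega$-proofs & Kripke frames, & Kripke frames,\\
 & constant domains & expanding domains\\ \hline
finite proofs & graded frames, & graded frames,\\
 & constant domains & expanding domains
\end{tabular}
\end{center}
All frames here are transitive and conversely well-founded. Graded frames, defined in \S\ref{s3}, are scattered spaces of a simple form. Thus the logic depends neither on $T$ nor on $n$, and the upper right entry is the Kripke semantics considered by Montagna. Each logic is axiomatized by a sequent calculus with non-well-founded proofs, so the three sets coincide again. Solovay's second theorem also holds in its classical form (Theorem~\ref{truth}). All these logics are $\Pi^1_2$-complete (Theorem~\ref{complexity}). This gives the exact complexity of Kripke validity and shows that neither an effective theory nor $n=1$ could be used. We also show that $\QGL_\infty$ is incomplete for the theory suggested in \cite{RS}.

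Soundness, which is routine in the propositional case, now needs an argument. We use L\"ob's theorem to extract a well-founded countermodel from a false interpretation. This resembles the arguments against descending sequences in \cite{friedman,PW}. For completeness, we run a Solovay function along the ordinals, as is done for infinitary provability in \cite{boolos,MPS}. We treat domains by the method of \cite{AJ} and take into account the fragment of $T$ used in a proof, as in interpretability logic \cite{berarducci}. Our calculi modify the reduction trees of \cite{RS}.

We define the provability semantics in \S\ref{s2}, the frames in \S\ref{s3}, and the calculi in \S\ref{s4}. Soundness is proved in \S\ref{s5} and completeness in \S\ref{s6}. In \S\ref{s7}, we compute the complexity of the logics and compare them with $\QGL_\infty$. Some open questions are collected in \S\ref{s8}.

\section{Provability semantics}
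\label{s2}

Modal formulas are built from atomic formulas and $\bot$ by means of $\to$, $\Box$ and $\forall$. The signature has countably many predicate symbols of each arity, and no equality or function symbols.

Throughout the paper, $T$ is $\ZFC$ together with a primitive recursive set of further axioms, and $n\geqslant 2$. We call a formula $\Sigma_n$ if it is equivalent in $\ZFC$ to a $\Sigma_n$-formula of the L\'evy hierarchy. The following standard facts will be used freely (see \cite{jech}). The class $\Sigma_n$ is closed under $\wedge$, $\vee$, $\exists$ and bounded quantifiers, and it has a $\Sigma_n$ truth definition. Ranks, well-foundedness and truth in set-sized structures are $\Delta_1$. The formula $z=V_\xi$ is $\Pi_1$.

Inside $T$, extend the language of set theory by a constant $\dot a$ for each set $a$. The \emph{axioms} are those of $T$ and the true $\Sigma_n$-sentences of the extended language. We consider two notions of proof.
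\begin{itemize}
\item In the \emph{finitary case}, a proof is an ordinary first-order proof from the axioms. In this case, put $K=\omega$.
\item In the \emph{$\omega$-case}, a proof is a well-founded tree which may also use the rule: from $\psi(\dot\imath)$ for all $i\in\omega$, infer $\forall x\in\omega\:\psi(x)$. In this case, put $K=\{\omega\}$.
\end{itemize}
For a formula $\varphi(x_1,\dotsc,x_m)$, let $\Pv\varphi$ be the formula with the same free variables which says that $\varphi(\dot x_1,\dotsc,\dot x_m)$ has a proof. In the finitary case, $\Pv_k\varphi$ for $k<\omega$ says that there is a proof which uses, among the axioms of $T$, only those with G\"odel numbers below $k$. In the $\omega$-case, $\Pv_k$ is simply $\Pv$. In both cases, $\Pv_\omega$ is $\Pv$. The index $k$ is a variable of set theory.

\begin{lem}\label{conditions}
For all formulas $\varphi$ and $\psi$, possibly with free variables, the following hold.
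\begin{itemize}
\item[(P1)] If $T\vdash\varphi$, then $T\vdash\Pv_m\varphi$ for some natural number $m$.
\item[(P2)] $T$ proves $\Pv_k(\varphi\to\psi)\to(\Pv_k\varphi\to\Pv_k\psi)$ and $\Pv_j\varphi\to\Pv_k\varphi$ for $j\leqslant k\leqslant\omega$. It also proves $\Pv\varphi\to\exists k<\omega\:\Pv_k\varphi$.
\item[(P3)] The formula $\Pv_k\varphi$ is $\Sigma_n$. If $\varphi$ is $\Sigma_n$, then $T\vdash\varphi\to\Pv_m\varphi$ for some natural number $m$.
\item[(P4)] $T\vdash\forall k\in K\:\bigl(\forall i<k\:\Pv\varphi(i,\vec x)\to\Pv\,\forall i<k\:\varphi(i,\vec x)\bigr)$.
\item[(P5)] In the finitary case, $T\vdash\forall k<\omega\:\Pv\,\forall\vec x\:(\Pv_k\varphi(\vec x)\to\varphi(\vec x))$.
\end{itemize}
\end{lem}
\begin{proof}
Items (P1) and (P2) are immediate. Being a proof is a $\Delta_1$-condition together with the truth of the $\Sigma_n$-axioms used, and the latter is a $\Sigma_n$-formula under a bounded quantifier. A true sentence that is literally $\Sigma_n$ is an axiom. With (P1) and (P2), these two remarks give (P3). For (P4), use induction on $k$ in the finitary case. In the $\omega$-case, choose a proof for each $i$ and apply the $\omega$-rule.

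Item (P5) is the formalized reflection theorem. For each natural number $k$, the theory $T$ proves that every set belongs to some $V_\alpha\prec_{\Sigma_n}V$ which satisfies the axioms of $T$ with numbers below $k$ and for which $\varphi$ is absolute. A proof witnessing $\Pv_k\varphi(\vec x)$ and lying in such a $V_\alpha$ is sound in $V_\alpha$. Hence $T\vdash\Pv_k\varphi\to\varphi$. The passage from $k$ to this derivation is primitive recursive and verifiable in $T$.
\end{proof}

Conditions (P1)--(P3) and the diagonal lemma give L\"ob's theorem in the usual way: if $T\vdash\Pv\Phi\to\Phi$ for a sentence $\Phi$, then $T\vdash\Phi$.

We assume that $T$ is true. Formally, our metatheory is $T$ with the \emph{reflection schema} $\Pv\varphi\to\varphi$. This schema holds in every transitive model of $T$. For example, the reader may take $T=\ZFC$ and work in $V_\kappa$ for an inaccessible $\kappa$.

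Let $\DD$ be either $\omega$ or the class $V$ of all sets. An \emph{interpretation} $*$ assigns to each $m$-ary predicate symbol $P$ a parameter-free formula $P^*(v_1,\dotsc,v_m)$ of set theory. It extends to all modal formulas by commuting with $\bot$ and $\to$ and by the clauses
\[(\Box B)^*=\Pv B^*,\qquad(\forall x\:B)^*=\forall x\in\DD\:B^*.\]
A closed modal formula $A$ is \emph{always provable} if $\Pv A^*$ holds for every $*$, and \emph{always true} if $A^*$ holds for every $*$. These formulas constitute the \emph{provability logic} and the \emph{truth logic}, respectively.

In the finitary case with $\DD=\omega$, this is the familiar semantics: $\Pv$ amounts to the ordinary provability predicate of $T$ with all true parameter-free $\Sigma_n$-sentences added. Indeed, constants for natural numbers can be replaced by their definitions. Any other constant is absent from the conclusion and can be existentially quantified in the conjunction of the $\Sigma_n$-axioms used.

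The choice of $K$ and $\DD$ gives four cases. We fix one of them and treat all four at once.

\section{Relational and topological semantics}
\label{s3}

A \emph{graded frame} is a tuple $(W,\prec,g,(D_w)_{w\in W})$, where $\prec$ is a transitive relation on $W$ without infinite ascending chains, $g\colon W\to\omega\cup\{\omega\}$ assigns \emph{grades} to worlds, and the $D_w$ are nonempty sets with $D_w\subseteq D_u$ for $w\prec u$. For $k<\omega$, put
\[U_k(w)=\{u\in W\mid w\prec u\text{ and }g(u)\geqslant k\}.\]
A \emph{model} interprets the predicate symbols in $D_w$ at each world $w$. For formulas with parameters from $D_w$, truth at $w$ is defined classically, with quantifiers ranging over $D_w$ and
\[w\vDash\Box B\iff\exists k<\omega\:\forall u\in U_k(w)\;\;u\vDash B.\]
If $w\prec u$, then $U_k(u)\subseteq U_k(w)$. Hence boxed formulas are \emph{persistent}: if $w\vDash\Box B$ and $w\prec u$, then $u\vDash\Box B$.

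If all grades equal $\omega$, we have an ordinary \emph{Kripke frame} for $\QGL$. In general, call $O\subseteq W$ open if each $w\in O$ has $U_k(w)\subseteq O$ for some $k$. The sets $\{w\}\cup U_k(w)$ form a neighborhood base at $w$, and a $\prec$-maximal point of any set is isolated in it. So the space is scattered, and our clause for $\Box$ is the topological one. In particular, graded frames with constant domains are frames in the sense of \cite{RS}.

A graded frame is \emph{admissible} if it is a Kripke frame in the $\omega$-case and has a constant domain when $\DD=\omega$. These are the four classes in the table of \S\ref{s1}. A closed formula is \emph{valid} if it is true at all worlds of all models on admissible frames.

A \emph{tree model} is a model on an admissible frame such that $W\subseteq\omega^{<\omega}$ is a nonempty well-founded tree, $\prec$ is proper extension, and each $D_w$ is an infinite subset of $\omega$, equal to $\omega$ when $\DD=\omega$. Its root is the empty sequence $\rt$. The property of being a tree model and the truth relation of a tree model are $\Delta_1$.

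\section{Sequent calculi}
\label{s4}

We use natural numbers as constants of the modal language and call closed formulas with constants \emph{sentences}. Fix a G\"odel numbering $\#$ of sentences and recursive sets $E_{-1}\subseteq E_0\subseteq E_1\subseteq\dotsb$ of constants. If $\DD=\omega$, all these sets equal $\omega$. If $\DD=V$, then $E_{-1}$ is empty and each $E_d\setminus E_{d-1}$ is infinite.

A \emph{sequent of depth $d$} is an expression $\Gamma\Rto_d\Delta$, where $\Gamma$ and $\Delta$ are possibly infinite sets of sentences with constants from $E_d$. It is \emph{initial} if $\bot\in\Gamma$ or if $\Gamma\cap\Delta$ contains an atomic sentence. The \emph{local rules} are
\begin{gather*}
\frac{\Gamma,B\Rto_d\Delta\qquad\Gamma\Rto_d A,\Delta}{\Gamma\Rto_d\Delta}\;(A\to B\in\Gamma),\qquad
\frac{\Gamma,A\Rto_d B,\Delta}{\Gamma\Rto_d\Delta}\;(A\to B\in\Delta),\\[2mm]
\frac{\Gamma,A(c)\Rto_d\Delta}{\Gamma\Rto_d\Delta}\;(\forall x\,A\in\Gamma,\ c\in E_d),\qquad
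\frac{\Gamma\Rto_d A(c),\Delta\quad\text{for all }c\in E_d}{\Gamma\Rto_d\Delta}\;(\forall x\,A\in\Delta).
\end{gather*}
The \emph{modal rule} is
\[\frac{\Gamma^k\Rto_{d+1}B}{\Gamma\Rto_d\Delta}\;(\Box B\in\Delta,\ k\in K),\]
where
\[\Gamma^k=\{\Box C\mid\Box C\in\Gamma\}\cup\{C\mid\Box C\in\Gamma\text{ and }\#C<k\}.\]
Thus the premise keeps every boxed sentence of $\Gamma$. It unboxes finitely many of them in the finitary case and all of them in the $\omega$-case.

A \emph{block} is a possibly infinite tree of sequents built by the local rules. The \emph{limit} of a maximal branch of a block is the componentwise union of the sequents on it. An \emph{$\infty$-proof} of a sequent starts from a block with this sequent at the root. For every maximal branch whose limit is not initial, it contains an application of the modal rule with that limit as the conclusion, and a new block with the premise at the root. The same is required of the new blocks, and so on. Infinite chains of blocks are allowed. The essential difference from the calculus of \cite{RS} is that the modal rule may be applied after infinitely many local steps.

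A sequent $\Gamma\Rto_d\Delta$ is \emph{saturated} if it is not initial and
\begin{itemize}
\item $A\to B\in\Gamma$ implies $A\in\Delta$ or $B\in\Gamma$;
\item $A\to B\in\Delta$ implies $A\in\Gamma$ and $B\in\Delta$;
\item $\forall x\,A\in\Gamma$ implies $A(c)\in\Gamma$ for all $c\in E_d$;
\item $\forall x\,A\in\Delta$ implies $A(c)\in\Delta$ for some $c\in E_d$.
\end{itemize}
A \emph{refutation tree of depth $d$} is a nonempty well-founded tree $W\subseteq\omega^{<\omega}$ whose nodes $w$ carry grades $g(w)\in K$ and saturated sequents $\Gamma_w\Rto_{d+|w|}\Delta_w$ such that
\begin{itemize}
\item[(a)] $\Gamma_w^{g(u)}\subseteq\Gamma_u$ for every child $u$ of $w$;
\item[(b)] for all $\Box B\in\Delta_w$ and $k\in K$, some child $u$ of $w$ has $g(u)=k$ and $B\in\Delta_u$.
\end{itemize}
A sequent $\Gamma\Rto_d\Delta$ is \emph{refutable} if $\Gamma\subseteq\Gamma_\rt$ and $\Delta\subseteq\Delta_\rt$ for some refutation tree of depth $d$. Refutability is a $\Sigma_1$-property of sequents. Since refutation trees are coded by reals, the refutability of $\Rto_0A$ is a $\Sigma^1_2$-property of $A$.

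All the results of this section are proved in $\ZFC$, so they are available inside $T$.

\begin{lem}\label{gluing}
Let $\Gamma\Rto_d\Delta$ be saturated. If $\Gamma^k\Rto_{d+1}B$ is refutable for all $\Box B\in\Delta$ and $k\in K$, then $\Gamma\Rto_d\Delta$ is refutable.
\end{lem}
\begin{proof}
For each of the countably many pairs $(\Box B,k)$, choose a refutation tree for $\Gamma^k\Rto_{d+1}B$ and give its root the grade $k$. Place these trees above a new root labeled with $\Gamma\Rto_d\Delta$.
\end{proof}

\begin{lem}\label{treemodel}
If $\Rto_0A$ is refutable, then $A$ is false at the root of a tree model with $D_\rt=E_0$.
\end{lem}
\begin{proof}
Take a refutation tree and put $D_w=E_{|w|}$. Declare an atomic sentence true at $w$ if it belongs to $\Gamma_w$. We show by induction on sentences that the members of $\Gamma_w$ are true at $w$ and the members of $\Delta_w$ are false at $w$. Saturation handles all cases except the modal one.

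If $\Box C\in\Gamma_w$, then, by (a), $\Box C\in\Gamma_u$ for all $u\succeq w$. By (a) again, $C\in\Gamma_u$ whenever $u\succ w$ and $g(u)>\#C$. Hence $w\vDash\Box C$. If $\Box B\in\Delta_w$, then, by (b), every $U_j(w)$ contains a node $u$ with $B\in\Delta_u$. Hence $w\nvDash\Box B$.
\end{proof}

\begin{prop}\label{frames}
For a closed formula $A$, the following are equivalent: (i) $A$ is valid; (ii) $\Rto_0A$ is not refutable; (iii) $\Rto_0A$ has an $\infty$-proof.
\end{prop}
\begin{proof}
Lemma~\ref{treemodel} gives (i)$\Rightarrow$(ii).

(ii)$\Rightarrow$(iii). Consider any sequent of depth $d$ that is not refutable. List the pairs $(s,c)$, where $s$ is a sentence and $c\in E_d$, so that each pair occurs infinitely often. Build a block by going through the list along every branch. At $(s,c)$, apply those local rules for $s$ that are applicable, using $c$ in the left rule for $\forall$. Every limit that is not initial is then saturated. It contains the root sequent, so it is not refutable. By Lemma~\ref{gluing}, it follows by the modal rule from a premise that is not refutable. Starting from $\Rto_0A$ and repeating the construction for these premises, we obtain an $\infty$-proof.

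(iii)$\Rightarrow$(i). Suppose that $\Rto_0A$ has an $\infty$-proof but $A$ is false at a world $w_0$ of an admissible model. Regard the model as a first-order structure with sorts for worlds, individuals and grades. Passing to an elementary substructure containing $w_0$ and all grades, we may assume that it is countable.

Let $f\colon E_d\to D_w$ be a surjection, used to interpret the constants. We say that $(w,f)$ \emph{falsifies} $\Gamma\Rto_d\Delta$ if all of $\Gamma$ is true and all of $\Delta$ is false at $w$. Any pair $(w_0,f)$ falsifies $\Rto_0A$. Suppose that $(w,f)$ falsifies the root of a block. A local rule with a falsified conclusion has a falsified premise. So $(w,f)$ falsifies the limit $\Gamma\Rto_d\Delta$ of some maximal branch. This limit is not initial and therefore has a premise $\Gamma^k\Rto_{d+1}B$ in the proof.

There is $j<\omega$ such that the sentences $C$ with $\Box C\in\Gamma$ and $\#C<k$ hold throughout $U_j(w)$. Indeed, either there are finitely many of them or the frame is a Kripke frame. Since $w\nvDash\Box B$, some $u\in U_j(w)$ falsifies $B$. By persistence, all of $\Gamma^k$ is true at $u$. Extend $f$ to a surjection $f'\colon E_{d+1}\to D_u$; if $\DD=\omega$, then $f'=f$. Now $(u,f')$ falsifies the root of the next block. Iterating, we obtain an infinite ascending chain, a contradiction.
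\end{proof}

\section{Provability soundness}
\label{s5}

\begin{prop}\label{soundness}
For every closed formula $A$ and every interpretation $*$, the theory $T$ proves that if $\Rto_0A$ is not refutable, then $A^*$ holds.
\end{prop}
\begin{proof}
An \emph{instance} is a sentence $B(\vec c)$, where $B(\vec x)$ is a subformula of $A$. Let $f$ be a function with values in $\DD$ that is defined on $\vec c$. We write $\Val(f,B(\vec c))$ for the statement $B^*(f(\vec c))$. Since $A$ has finitely many subformulas, $\Val$ is a single formula of set theory. It is unambiguous, because $*$ commutes, provably in $T$, with renaming and identification of variables. For instances $\Box C$, the theory $T$ proves
\begin{equation}\label{val}
\Val(f,\Box C)\leftrightarrow\Pv\Val(f,C).
\end{equation}
Indeed, the facts $C=B(\vec c)$ and $f(\vec c)=\vec x$ are $\Delta_1$, so they are available under $\Pv$, where they make $\Val(f,C)$ equivalent to $B^*(\vec x)$.

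A \emph{$d$-naming} is a function $f\colon E_{d-1}\to\DD$, which must be the identity if $\DD=\omega$. It \emph{falsifies} a sequent $\Gamma\Rto_d\Delta$ if the sequent consists of instances with constants from $E_{d-1}$, and $\Val(f,s)$ holds for all $s\in\Gamma$ and fails for all $s\in\Delta$. Let $\Phi$ be the sentence
\begin{center}
\emph{for all $d$, every sequent of depth $d$ falsified by a $d$-naming is refutable.}
\end{center}
The proposition is the case of $\Phi$ concerning $\Rto_0A$. By L\"ob's theorem, it suffices to derive $\Phi$ from $\Pv\Phi$ in $T$. So we work in $T$, assume $\Pv\Phi$, and take a sequent of depth $d$ falsified by a $d$-naming $f_0$.

Step 1. We extend the sequent to a saturated one. If $\DD=\omega$, put $f=f_0$. If $\DD=V$, take $V_\alpha$ which contains the values of $f_0$ and for which all the formulas $B^*$, with $B$ a subformula of $A$, are absolute. Take a countable $N\prec V_\alpha$ containing these values. Extend $f_0$ to $f\colon E_d\to N$ by mapping $E_d\setminus E_{d-1}$ onto $N$.

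In both cases, $f$ is a $(d+1)$-naming. Let $\Gamma$ consist of all instances $s$ with constants from $E_d$ such that $\Val(f,s)$ holds, and let $\Delta$ consist of the remaining such instances. By the choice of $f$, every $\forall x\,B\in\Delta$ has an instance $B(c)\in\Delta$. The other conditions of saturation are clear. So $\Gamma\Rto_d\Delta$ is saturated, and it contains the given sequent. By Lemma~\ref{gluing}, it remains to show that $\Gamma^k\Rto_{d+1}B$ is refutable for all $\Box B\in\Delta$ and $k\in K$.

Step 2. We show that
\begin{equation}\label{context}
\Pv\,\forall s\in\Gamma^k\:\Val(f,s).
\end{equation}
Let $\Theta=\{C\mid\Box C\in\Gamma\}$. By (\ref{val}), we have $\forall C\in\Theta\:\Pv\Val(f,C)$. This is a $\Sigma_n$-statement about $\Theta$ and $f$. Hence (P3) and (\ref{val}) give
\[\Pv\,\forall C\in\Theta\:\Val(f,\Box C).\]
Next, let $\varphi(i)$ say that if $i=\#C$ for some $C\in\Theta$, then $\Val(f,C)$. We have $\Pv\varphi(i)$ for each $i$. This follows from (\ref{val}) if $i$ is the number of a member of $\Theta$, and from (P3) otherwise. By (P4), $\Pv\,\forall i<k\:\varphi(i)$. Together, these facts give (\ref{context}).

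Step 3. Suppose that $\Gamma^k\Rto_{d+1}B$ is not refutable. This is a $\Pi_1$-statement, hence $\Sigma_n$, since $n\geqslant2$. So it holds under $\Pv$. The same is true of the $\Delta_1$-facts that $f$ is a $(d+1)$-naming and that the sequent consists of instances with constants from $E_d$. By $\Pv\Phi$, it is provable that $f$ does not falsify this sequent. By (\ref{context}), we get $\Pv\Val(f,B)$. Then $\Val(f,\Box B)$ holds by (\ref{val}), which contradicts $\Box B\in\Delta$.
\end{proof}

\section{Provability completeness}
\label{s6}

We first define a Solovay function uniformly in a tree model $\M$. The definition refers to a formula $\Lambda(\M,u)$, specified below by self-reference.

Write $\Pv_{g(u)}\neg\Lambda(\M,u)$ in the form $\exists y\:\pi$, where $\pi$ is $\Pi_{n-1}$. We say that a node $u$ is \emph{excluded at stage $\xi$} if $\exists y\in V_\xi\:\pi$. Since $n\geqslant2$, this relation is $\Delta_n$. Fix an enumeration of $\omega^{<\omega}$, and define a function $h$ from the ordinals to the nodes of $\M$ as follows.
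\begin{itemize}
\item $h(0)=\rt$.
\item $h(\xi+1)$ is the first $u\succ h(\xi)$ that is excluded at stage $\xi$. If there is no such $u$, then $h(\xi+1)=h(\xi)$.
\item For a limit $\lambda$, $h(\lambda)$ is the greatest of the nodes $h(\xi)$ with $\xi<\lambda$.
\end{itemize}
The last clause makes sense because $h$ is nondecreasing and all chains in the tree are finite. The recursion is governed by a $\Delta_n$-condition, so the formula $h(\xi)=w$ is $\Sigma_n$. By the diagonal lemma, we choose $\Lambda(\M,u)$ to be equivalent in $T$ to the statement that $\M$ is a tree model and $h(\xi)=u$ for all sufficiently large $\xi$.

\begin{lem}\label{solovay}
The theory $T$ proves the following for every tree model $\M$.
\begin{itemize}
\item[(a)] Exactly one node $\ell$ satisfies $\Lambda(\M,\ell)$, and $h(\xi)\preceq\ell$ for all $\xi$.
\item[(b)] If $\ell\prec u$, then $\neg\Pv_{g(u)}\neg\Lambda(\M,u)$.
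\item[(c)] If $\ell=w\neq\rt$, then $\Pv_{g(w)}\neg\Lambda(\M,w)$.
\item[(d)] If $\ell=w$ and $k<\omega$, then $\Pv(\ell=w\vee\ell\in U_k(w))$.
\end{itemize}
Moreover, the reflection schema implies that $\ell=\rt$.
\end{lem}
\begin{proof}
The range of $h$ is a chain and is therefore finite, which gives (a). If (b) failed for $u$, then $u$ would be excluded at all sufficiently large stages, and $h$ could not stay at $\ell$. For (c), note that $h$ first takes the value $w$ at a successor stage, so $w$ has been excluded.

For (d), take $\xi$ with $h(\xi)=w$. This fact and the fact that $\M$ is a tree model are $\Sigma_n$. Hence $\Pv(w\preceq\ell)$ by (a). It remains to show
\[\Pv(\ell\neq\rt\to g(\ell)\geqslant k).\]
In the $\omega$-case, all grades equal $\omega$. In the finitary case, we argue under $\Pv$. Suppose that $\ell=u\neq\rt$ and $g(u)<k$. By (c) and (P2), we have $\Pv_k\neg\Lambda(\M,u)$. By (P5), we get $\neg\Lambda(\M,u)$, a contradiction.

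Finally, if $\ell=w\neq\rt$, then (c) and the reflection schema give $\neg\Lambda(\M,w)$, which is impossible.
\end{proof}

Next, we define a map $\nu$ from $\DD$ to the individuals of $\M$. If $\DD=\omega$, let $\nu(x)=x$. If $\DD=V$, write the rank $\xi$ of $x$ as $\lambda+i$, where $\lambda$ is zero or a limit and $i<\omega$. Let $\nu(x)$ be the $i$-th element of $D_{h(\xi)}$. In both cases, the formula $\nu(x)=a$ is $\Sigma_n$. Also, $\nu$ maps $\DD$ onto $D_\ell$, provably in $T$, because $h(\xi)\preceq\ell$ for all $\xi$ and equality holds for large $\xi$.

A \emph{description} is a parameter-free $\Sigma_2$-formula $\delta$ such that $T$ proves that at most one set satisfies $\delta$ and that any such set is a tree model. With a description $\delta$, we associate the interpretation
\begin{equation}\label{interp}
P^*(\vec x)=\exists\M\:\bigl(\delta(\M)\wedge\M,\ell\vDash P(\nu(\vec x))\bigr),
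\end{equation}
where $\ell$ and $\nu$ are those of $\M$. For a modal formula $B$, let $S(B)$ be the conjunction of the universal closures of $\Box C\to C$, taken over all subformulas $\Box C$ of $B$.

\begin{lem}\label{embedding}
Let $*$ be the interpretation (\ref{interp}), and let $B(\vec x)$ be a modal formula. Under the assumptions $\delta(\M)$, $\vec x\in\DD$ and $\vec a=\nu(\vec x)$, the theory $T$ proves:
\begin{itemize}
\item[(i)] if $\ell\neq\rt$ or $\rt\vDash S(B)$, then $B^*(\vec x)\leftrightarrow\ell\vDash B(\vec a)$;
\item[(ii)] if $\Pv B^*(\vec x)$, then $\ell\vDash\Box B(\vec a)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\sigma$ be the conjunction of the three assumptions. It is a $\Sigma_n$-formula.

We first show that (i) for $B$ implies (ii) for $B$. Let $\tau$ be the conjunction of $\sigma$ with the statement that $u\neq\rt$ is a node and $u\nvDash B(\vec a)$. Then $\tau$ is $\Sigma_n$, and (i) gives
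\[T\vdash\tau\to(B^*(\vec x)\to\neg\Lambda(\M,u)).\]
Choose $m$ large enough for (P1) applied to this theorem and for (P3) applied to $\tau$. Now work in $T$, and assume $\sigma$, $\Pv B^*(\vec x)$ and $\ell\nvDash\Box B(\vec a)$. By (P2), we have $\Pv_kB^*(\vec x)$ for some finite $k\geqslant m$. There is $u\in U_k(\ell)$ with $u\nvDash B(\vec a)$. Then $\tau$ holds, so $\Pv_k\tau$, and hence $\Pv_k\neg\Lambda(\M,u)$. Since $g(u)\geqslant k$, this contradicts Lemma~\ref{solovay}(b).

We now prove (i) by induction on $B$. Note that $S(B)$ implies $S(C)$ for every subformula $C$ of $B$.

Case 1. If $B$ is atomic, the claim follows from (\ref{interp}) and the uniqueness of $\M$. The cases of $\bot$ and $\to$ are immediate.

Case 2. If $B=\forall y\:C$, we use the induction hypothesis and the fact that $\nu$ maps $\DD$ onto $D_\ell$.

Case 3. Let $B=\Box C$. The implication from left to right is (ii) for $C$. For the converse, work in $T$, let $w=\ell$, and suppose that $C(\vec a)$ is true throughout $U_k(w)$. This fact and $\sigma$ hold under $\Pv$ by (P3).

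Case 3.1. If $w\neq\rt$, then $\Pv(\ell\in U_k(w))$ by Lemma~\ref{solovay}(c) and (d). Hence $\Pv(\ell\neq\rt\wedge\ell\vDash C(\vec a))$.

Case 3.2. If $w=\rt$, then $\rt\vDash S(\Box C)$ by assumption. Therefore $\rt\vDash C(\vec a)$ and $\rt\vDash S(C)$, and these facts hold under $\Pv$. By Lemma~\ref{solovay}(d), we get $\Pv(\rt\vDash S(C)\wedge\ell\vDash C(\vec a))$.

In both subcases, (P1) applied to (i) for $C$ yields $\Pv C^*(\vec x)$.
\end{proof}

\begin{lem}\label{definable}
\leavevmode
\begin{itemize}
\item[(a)] Every closed formula that is not valid is false at the root of a tree model satisfying some description.
\item[(b)] There is a tree model satisfying some description whose root falsifies $\Box A$ for every closed formula $A$ that is not valid.
\end{itemize}
\end{lem}
\begin{proof}
By Proposition~\ref{frames}, a formula $A$ is not valid if and only if $\Rto_0A$ is refutable. This is a $\Sigma^1_2$-property, so by Shoenfield's theorem it is absolute between $V$ and the constructible universe $L$. Applying Lemma~\ref{treemodel} in $L$, we find in $L$ a tree model whose root falsifies $A$.

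For (b), still in $L$, take a copy of such a model for each refutable $\Rto_0A$ and each $k\in K$, and give its root the grade $k$. This does not change truth in the copy. Place all the copies above a new root with domain $E_0$. The new root falsifies each of the formulas $\Box A$.

In (a), let $\theta(\M)$ say that $\M$ is a tree model whose root falsifies $A$. In (b), let it say that $\M$ is a tree model whose root falsifies $\Box A$ whenever $\Rto_0A$ is refutable. In both cases, $\theta$ is $\Pi_1$ and is true in $V$ of some element of $L$. Let $\delta(\M)$ say that $\M$ is the $<_L$-least element of $L$ satisfying $\theta$. The relation ``$\M\in L$ and $z$ is the set of $<_L$-predecessors of $\M$'' is $\Sigma_1$. Hence $\delta$ is $\Sigma_2$, and it is the required description.
\end{proof}

Let $\star$ be the interpretation (\ref{interp}) associated with the description in Lemma~\ref{definable}(b).

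\begin{thm}[provability completeness]\label{main}
Let $T$ be a true primitive recursive extension of $\ZFC$, and let $n\geqslant2$. In each of the four cases, the following are equivalent for every closed predicate modal formula $A$:
\begin{itemize}
\item[(i)] $\Rto_0A$ has an $\infty$-proof;
\item[(ii)] $A$ is valid in all admissible frames;
\item[(iii)] $A$ is always provable;
\item[(iv)] $\Pv A^\star$ holds.
\end{itemize}
In particular, the provability logic in the $\omega$-case is the logic of all transitive conversely well-founded Kripke frames, with expanding domains for $\DD=V$ and with constant domains for $\DD=\omega$.
\end{thm}
\begin{proof}
Conditions (i) and (ii) are equivalent by Proposition~\ref{frames}. If they hold, then the statement that $\Rto_0A$ is not refutable is a true $\Pi_1$-sentence, and so it is provable. By Proposition~\ref{soundness}, (P1) and (P2), we have $\Pv A^*$ for every $*$. Clearly, (iii) implies (iv).

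Assume (iv), and let $\M$ be the model from Lemma~\ref{definable}(b). By Lemma~\ref{solovay}, $\ell=\rt$. By Lemma~\ref{embedding}(ii), $\rt\vDash\Box A$. By the choice of $\M$, the formula $A$ is valid.
\end{proof}

\begin{thm}[always true formulas]\label{truth}
Under the same assumptions, a closed formula $A$ is always true if and only if $S(A)\to A$ is valid in all admissible frames.
\end{thm}
\begin{proof}
If $S(A)\to A$ is valid, then $S(A)^*\to A^*$ holds for every $*$ by Propositions~\ref{frames} and~\ref{soundness}. The reflection schema gives $S(A)^*$, and hence $A^*$.

Otherwise, Lemma~\ref{definable}(a) provides a tree model satisfying a description, with $\rt\vDash S(A)$ and $\rt\nvDash A$. Since $\ell=\rt$, Lemma~\ref{embedding}(i) shows that $A^*$ is false for the associated interpretation.
\end{proof}

\section{Complexity and comparison with $\QGL_\infty$}
\label{s7}

\begin{thm}\label{complexity}
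In each of the four cases, the provability logic and the truth logic are $\Pi^1_2$-complete. In particular, validity in transitive conversely well-founded Kripke frames is $\Pi^1_2$-complete, both for expanding and for constant domains.
\end{thm}
\begin{proof}
Validity is $\Pi^1_2$ by Proposition~\ref{frames}. The truth logic reduces to validity by Theorem~\ref{truth}. Conversely, $A$ is valid if and only if $\Box A$ is always true, by Theorem~\ref{main}. It remains to prove that validity is $\Pi^1_2$-hard.

Let $H\subseteq\omega$ be $\Sigma^1_2$. By the normal form theorem, $e\in H$ if and only if, for some $X\subseteq\omega$, the tree $t^X_e$ is well-founded. Here $t^X_e\subseteq\omega^{<\omega}$ is a nonempty tree recursive in $X$, uniformly in $e$ and $X$. We identify sequences with their codes, the empty sequence having code $0$. Choose an arithmetical $\Sigma^0_1$-formula $\chi_e(x,y)$ with a predicate symbol for $X$ which says that $y$ is a child of $x$ in $t^X_e$.

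Write Robinson arithmetic with this additional predicate in a relational signature. Equality is treated as a predicate symbol subject to the congruence axioms, and $Z(x)$ means that $x$ is zero. Let $F_e$ be the conjunction of these finitely many axioms with $\forall x\,\forall y\:(R(x,y)\leftrightarrow\chi_e(x,y))$. Using a new unary symbol $N$, put
\begin{align*}
G&=\forall x\,\forall y\:(N(x)\wedge\Box R(x,y)\to\Diamond N(y)),\\
A_e&=F_e\wedge\forall x\,\forall y\:(R(x,y)\to\Box R(x,y))\wedge\forall x\:(Z(x)\to N(x))\wedge G\wedge\Box G.
\end{align*}
We claim that $e\in H$ if and only if $\neg A_e$ is not valid.

Suppose that $t^X_e$ is well-founded. Add one world above all its nodes, and regard the result as a Kripke frame with constant domain $\omega$. This frame is admissible in all four cases. At every world, give the symbols of $F_e$ their standard meaning for this $X$. Let $N$ be $\{s\}$ at a node $s$ and empty at the added world. At each node, $\Box R(x,y)$ is equivalent to $R(x,y)$. So $G$ holds everywhere, and $A_e$ holds at the root.

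Conversely, suppose that $A_e$ is true at a world $w$ of a model on any graded frame, and that $G$ holds throughout $U_k(w)$. The structure at $w$ is a model of $F_e$. Modulo the congruence, its standard elements form an initial segment, on which the additional predicate determines a set $X\subseteq\omega$. All $\Sigma^0_1$-facts true in $(\omega,X)$ hold in this structure. If $t^X_e$ had an infinite branch, we would therefore have $a_0,a_1,\dotsc\in D_w$ with $w\vDash Z(a_0)$ and $w\vDash R(a_i,a_{i+1})$ for all $i$. Then $w\vDash N(a_0)$, and by persistence $\Box R(a_i,a_{i+1})$ holds at all $u\succeq w$. Using $G$ repeatedly, we find worlds $w=w_0\prec w_1\prec\dotsb$ with $w_{i+1}\in U_k(w_i)\subseteq U_k(w)$ and $w_i\vDash N(a_i)$. This is impossible, so $e\in H$.
\end{proof}

It follows that the assumption $n\geqslant2$ cannot be dropped. For $n=1$, the predicate $\Pv$ is $\Sigma_1$. The interpretations of the finitely many symbols of a formula are coded by natural numbers, so the provability logic is a $\Sigma_1$-definable subset of $\omega$. Such a set is $\Sigma^1_2$ and cannot be $\Pi^1_2$-complete.

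We turn to $\QGL_\infty$. We use only its soundness: every theorem of $\QGL_\infty$ is valid in all scattered spaces with constant domains \cite[Proposition~2]{RS}. By Theorem~\ref{main}, both provability logics with $\DD=\omega$ contain its closed theorems. The inclusions are proper. Montagna's formula
\[\forall x\:\exists y\:\Box(\Box P(y)\to P(x))\to\forall x\:\Box P(x)\]
fails in a scattered space \cite[\S3]{RS}, but it is valid in all graded frames. Indeed, suppose that its premise holds at $w$, and let $a_0\in D_w$. Choose $a_1,a_2,\dotsc\in D_w$ with $w\vDash\Box(\Box P(a_{i+1})\to P(a_i))$. These formulas persist to every $u\succeq w$. So if all $\Box P(a_i)$ hold at all successors of $u$, they hold at $u$. By well-founded induction, they hold at $w$.

Incompleteness already occurs for the theory mentioned in \cite{RS}. Let $T_0$ be $\ACA$ with all true $\Sigma^1_1$-sentences, and let quantifiers range over numbers. For the rest of this section, $\Pv\varphi$ says that $\ACA$ proves $\sigma\to\varphi$ for some true $\Sigma^1_1$-sentence $\sigma$. Over $\ACA$, this formula is $\Sigma^1_1$, and $\sigma\to\Pv\sigma$ holds for $\Sigma^1_1$-sentences $\sigma$ (for the truth definition, see \cite{PW}).

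\begin{prop}\label{aca}
Let $B=\forall x\,\Box P(x)\to\Box\forall x\,\Box P(x)$ and $A=\Box(B\to\Box\Box\bot)\to\Box\Box\Box\bot$. Then $T_0\vdash A^*$ for every interpretation $*$, but $\QGL_\infty\nvdash A$.
\end{prop}
\begin{proof}
Collecting the witnesses into one set, we obtain a $\Sigma^1_1$-sentence which implies $\forall x\,\Pv P^*(x)$ in $\ACA$ and follows from it in $\Sigma^1_1\text{-}\mathsf{AC}_0$. Hence $\Sigma^1_1\text{-}\mathsf{AC}_0\vdash B^*$. This theory is $\Pi^1_2$-conservative over $\ACA$ \cite[Theorem~IX.4.4]{simpson}. Therefore, for every $\Sigma^1_1$-sentence $\sigma$, if $\ACA$ proves $\sigma\to(B^*\to\Pv\Pv\bot)$, then it proves the $\Pi^1_2$-sentence $\sigma\to\Pv\Pv\bot$. The last assertion is a true arithmetical sentence. So it is an axiom of $T_0$, and it implies $A^*$.

Now take the scattered space with points $r$, $v$, $v_i$, $z_i$, where $i\in\omega$, and the following neighborhoods. Each $z_i$ is isolated, and the least neighborhood of $v_i$ is $\{v_i,z_i\}$. The basic neighborhoods of $v$ are the sets $\{v\}\cup\{v_i,z_i\mid i\geqslant k\}$. The only neighborhood of $r$ is the whole space. Take the domain $\omega$, and let $P(j)$ hold at $v_i$ and at $z_i$ exactly when $j<i$. Then $\forall x\,\Box P(x)$ holds at $v$ and fails at every $v_i$, so $B$ fails at $v$. The formula $\Box\Box\bot$ holds at all $v_i$ and $z_i$ and fails at $v$. Hence $A$ is false at $r$.
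\end{proof}

\section{Conclusion}
\label{s8}

From the second level of the L\'evy hierarchy on, the predicate provability logics of set theory have exact descriptions by frames and by calculi. We mention three questions that remain.

The first concerns other theories. Our Solovay function compares witnesses by their ranks, and this has no direct counterpart for $\Sigma^1_m$-formulas in general. Which logics arise from second-order arithmetic with true $\Sigma^1_m$-sentences? In particular, Proposition~\ref{aca} leaves the logic of $T_0$ undetermined.

The second concerns the polymodal language, with one modality for each $n\geqslant2$. Does Japaridze's completeness theorem for $\mathsf{GLP}$ have a predicate version in this setting?

The third concerns fragments. The full logics are $\Pi^1_2$-complete, but by Theorem~\ref{main} any fragment with a decidable frame semantics is a decidable fragment of a provability logic. It would be useful to know how large such fragments can be.

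\begin{thebibliography}{99}

\bibitem{BJ} A.~de Almeida Borges and J.~J.~Joosten. An escape from Vardanyan's theorem. \emph{J. Symb. Log.} 88 (2023), 1613--1638.

\bibitem{artemov} S.~N.~Artemov. Nonarithmeticity of truth predicate logics of provability. \emph{Soviet Math. Dokl.} 32 (1985), 403--405.

\bibitem{AJ} S.~Artemov and G.~Dzhaparidze (Japaridze). Finite Kripke models and predicate logics of provability. \emph{J. Symb. Log.} 55 (1990), 1090--1098.

\bibitem{berarducci} A.~Berarducci. The interpretability logic of Peano arithmetic. \emph{J. Symb. Log.} 55 (1990), 1059--1089.

\bibitem{boolos} G.~Boolos. \emph{The Logic of Provability}. Cambridge University Press, 1993.

\bibitem{friedman} H.~Friedman. Uniformly defined descending sequences of degrees. \emph{J. Symb. Log.} 41 (1976), 363--367.

\bibitem{jech} T.~Jech. \emph{Set Theory}. Third edition, Springer, 2003.

\bibitem{KK} H.~Kogure and T.~Kurahashi. Finite Kripke models and provability interpretations in quantified modal logic. arXiv:2604.25780, 2026.

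\bibitem{kurahashi} T.~Kurahashi. Arithmetical interpretations and Kripke frames of predicate modal logic of provability. \emph{Rev. Symb. Log.} 6 (2013), 129--146.

\bibitem{MPS} M.~Mojtahedi, F.~Pakhomov and G.~Sold\`a. Infinitary provability logic. arXiv:2609.24795, 2026.

\bibitem{montagna} F.~Montagna. The predicate modal logic of provability. \emph{Notre Dame J. Form. Log.} 25 (1984), 179--189.

\bibitem{PW} F.~Pakhomov and J.~Walsh. Reflection ranks and ordinal analysis. \emph{J. Symb. Log.} 86 (2021), 1350--1384.

\bibitem{RS} P.~Razumnyi and D.~Shamkanov. Topological completeness of the predicate modal calculus $\QGL$ with non-well-founded derivations. arXiv:2611.35965, 2026.

\bibitem{rybakov} M.~Rybakov. Predicate counterparts of modal logics of provability: high undecidability and Kripke incompleteness. \emph{Log. J. IGPL} (2023), jzad002.

\bibitem{simpson} S.~G.~Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

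\bibitem{solovay} R.~M.~Solovay. Provability interpretations of modal logic. \emph{Israel J. Math.} 25 (1976), 287--304.

\bibitem{vardanyan} V.~A.~Vardanyan. Arithmetic complexity of predicate logics of provability and their fragments. \emph{Soviet Math. Dokl.} 33 (1986), 569--572.

\bibitem{visser} A.~Visser and M.~de Jonge. No escape from Vardanyan's theorem. \emph{Arch. Math. Logic} 45 (2006), 539--554.

\end{thebibliography}

\end{document}
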